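\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem{assm}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\uv}{\underline{v}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Long-Term Incentive Contracts with Endogenous Monitoring: Exceptions, Probation and Teams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Li and Yang (2020) ask how a firm that designs its own performance ratings, and pays for the information in them, should monitor long-term employees. We answer this question for patient parties, entropy costs and bounded likelihood ratios. With discount factor $\delta$ and information price $\mu$, the least agency loss is asymptotic to $\kappa\sqrt{\mu(1-\delta)\log(1/(1-\delta))}$. This holds for any numbers of agents and actions, and the data affect $\kappa$ only through the support of the likelihood ratios. Every asymptotically optimal contract flags rare, extreme performances and pools all others. For identical and independent agents, a binding floor on continuation utility, due to limited liability or the right to quit, doubles the loss. Pay and the frequency of flags then follow a universal closed-form curve, and every asymptotically optimal contract is a team contract. Evaluating $n$ agents individually multiplies the loss by $\sqrt n$, however cheap information is. A formula that is uniform in $n$ shows that the gains from grouping saturate at team sizes of order $\log(1/(1-\delta))$.
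\end{abstract}

\section{Introduction}
Software can now grade every call, sale or repair that an employee handles, and the same employee may be graded for years. Each grade has to be computed and stored. A firm must therefore decide, day after day and in light of the record so far, which features of performance are worth recording. This paper solves that problem for a patient firm with risk-averse employees.

Li and Yang (2020) formulate the one-period version. Their principal partitions raw data into ratings, pays for the information in the ratings, and attaches wages to them. They prove that optimal ratings are convex in likelihood ratios and that group evaluation is attractive when information is expensive. The number and location of the ratings, and the choice between teams and tournaments, are in general left to computation. The first open question in their conclusion is how such monitoring should be conducted in long-term employment.

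We repeat their model indefinitely, using the entropy cost that they propose for technologies that run many times. Both the partition and the wages may depend on all past ratings. Write $r=1-\delta$ and $L=\log(1/r)$, and let $\mu$ be the price of entropy.

Our first result applies to any finite number of agents and actions, with arbitrary dependence among the agents' data. When agents commit to the contract, the least loss relative to the first best is
\[
(\kappa+o(1))\sqrt{\mu rL}\qquad\text{as }\delta\to1,
\]
where $\kappa$ is the value of a finite-dimensional convex program. All contracts that attain this loss \emph{manage by exception}. One routine rating absorbs almost all data. The other ratings, which we call flags, occur with probability $\kappa\sqrt{r/(\mu L)}$ to first order and are reserved for extreme likelihood ratios.

Our second result concerns identical, independent agents whose continuation utility has a floor. It covers at-will employment. It also covers the literal repetition of Li and Yang's baseline model, in which limited liability is the only constraint besides incentives. The floor doubles the constant. It also determines the dynamics: the mean time between flags is its full-commitment value times $\tau(x)$, where $x$ is the agent's rescaled surplus and
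\[
x=\sqrt2\,\bigl(\artanh\sqrt\tau-\sqrt\tau\bigr).
\]
Neither the factor two nor this curve depends on preferences, effort costs or the distribution of the data.

The proofs compare the entropy of a partition with the incentives it can carry, history by history. This gives lower bounds for all contracts, and the slack in those bounds identifies the near-optimal ones. With a floor, the comparison leads to a nonlinear Bellman equation that can be integrated explicitly. We verify its solution directly in discrete time.

We give three applications. First, individual evaluation of $n$ independent agents loses $\sqrt n$ times as much as the best contract, for every $\mu>0$. Second, teams and tournaments can tie under full commitment, but a floor selects teams. Third, the gain from grouping is of order $\sqrt{\min\{n,L\}}$, so the useful size of an evaluation unit is logarithmic in the length of the relationship.

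\subsection{Related Literature}
Flexible monitoring of a one-time effort choice is studied by Li and Yang (2020) and Georgiadis and Szentes (2020). In dynamic contracts, Piskorski and Westerfield (2016) and Chen, Sun and Xiao (2020) optimize the intensity or timing of a given technology. Closer to us, Dai, Wang and Yang (2022) divide a limited capacity between confirming and contradicting evidence. Wong (2023) designs monitoring jointly with an employment plan, and finds rare Poisson signals that become less frequent over time. The desirability of rare signals is thus not new. These are single-agent models. We derive the signals from raw data priced by entropy, allow many agents, and obtain the cost and the dynamics in closed form.

With exogenous monitoring, patience restores efficiency (Radner (1985); Fudenberg, Holmstr\"om and Milgrom (1990)). Sannikov (2008) and Sugaya and Wolitzky (2025) study the speed of convergence, and Sugaya and Wolitzky (2026) relate cooperation in large groups to a given channel capacity. From this literature we borrow the spreading of rewards over time and the quadratic approximation of the risk premium, together with the promised utilities of Spear and Srivastava (1987). Backloading of pay under one-sided commitment goes back to Harris and Holmstr\"om (1982).

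When information is free, independent agents are best paid independently (Holmstr\"om (1982)). Che and Yoo (2001) justify team pay by peer sanctions, and Kambhampati (2024) justifies it by robustness. Neither force is present here. Marschak and Radner (1972) analyze management by exception in organizations without incentive problems. Tail thresholds also appear in low-rate quantization (Marco and Neuhoff (2006)), and the idea that joint coding of independent sources saves information is due to Shannon (1959).

\bigskip
Section \ref{s:model} sets up the model, Section \ref{s:analysis} states the main results, and Section \ref{s:many} lets the workforce grow. Section \ref{s:concl} discusses what remains open. Complete proofs are in Appendix \ref{s:proofs}.

\section{Baseline Model}\label{s:model}
\subsection{Setup}
\paragraph{Primitives} A risk-neutral principal employs agents $i=1,\dots,n$ in periods $t=0,1,\dots$. All parties have discount factor $\delta=1-r$. Logarithms are natural, and $L=\log(1/r)$.

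Agent $i$ cannot save or borrow. His payoff in a period is the utility of a wage $w\ge0$ less the cost of a hidden action, chosen from a finite set with at least two elements. His utility function is a continuous bijection of $\mathbb R_+$. On $(0,\infty)$ it is $C^2$, with positive first and negative second derivative. We denote its inverse by $f_i$, so that delivering utility $u$ costs $f_i(u)$.

In each period the action profile generates a fresh datum $\omega$ in a Euclidean space $\Omega$, according to an everywhere positive density. The principal wants each agent always to take his strictly most costly action. Let $P$ and $\E$ refer to this target profile. For a unilateral deviation $a$ by agent $i$, let $c_{ia}>0$ be the cost saved, let $P_{ia}$ be the resulting law of $\omega$, and put
\[
Z_{ia}=1-\frac{dP_{ia}}{dP}.
\]
Thus $Z_{ia}<1$ and $\E Z_{ia}=0$. Write $Z_i=(Z_{ia})_a$, $c_i=(c_{ia})_a$, $Z=(Z_i)_i$ and $c=(c_i)_i$. The last two vectors lie in $\mathbb R^d$, where $d$ counts all deviations. Inequalities between vectors are coordinatewise.

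\begin{assm}\label{a:basic}
The support $\mathcal Z$ of $Z$ is compact, and for each $i$ some bounded function $g$ on $\Omega$ satisfies $\E[gZ_i]\ge c_i$.
\end{assm}
Li and Yang also impose compactness in their existence and multi-agent theorems. The second condition says that the target is implementable when all data are observed.

\paragraph{Incentive contract} For every history of ratings, a contract specifies a finite or countable partition of $\Omega$ into cells of positive probability, and nonnegative wages for each cell. The principal commits to it at the outset. In period $t$:
\begin{enumerate}
\item the agents, who know all past ratings, choose their actions;
\item the datum is drawn, and the cell containing it becomes the public rating;
\item agent $i$ receives the specified wage $w_{it}$, which yields utility $u_{it}$.
\end{enumerate}
Let $\E_t$ condition on the ratings before period $t$. Define the \emph{promise} and its update by
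\[
V_{it}=\E_t\sum_{t'\ge t}r\delta^{t'-t}u_{it'},\qquad Y_{it}=ru_{it}+\delta V_{i,t+1},
\]
so that $\E_tY_{it}=V_{it}$. We require obedience to be a best response after every history. This implies
\begin{equation}\tag{IC}
\E_t[Y_{it}Z_i]\ge rc_i\quad\text{for all $i$ and all histories.}
\end{equation}
The converse holds for bounded wages, by the one-shot deviation principle. Our lower bounds use only (IC), and our constructions have bounded wages.

\paragraph{Implementation cost} Let $H_t=-\sum_AP(A)\log P(A)$ be the entropy of the partition used in period $t$. For a fixed $\mu>0$, the contract costs
\[
\E\sum_{t\ge0}r\delta^t\Bigl(\sum_iw_{it}+\mu H_t\Bigr)=\E\Bigl[\sum_iw_{iT}+\mu H_T\Bigr].
\]
Here $T$ is an independent random date with $\Pr(T=t)=r\delta^t$. We describe a contract by its behavior at this date.

\paragraph{The principal's problem} Define
\[
\uv_i=\inf\{\E g: g\ge0\text{ bounded},\ \E[gZ_i]\ge c_i\}\ \ge\ \max_ac_{ia}>0.
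\]
With two actions, $\uv_i=c_i/\operatorname{ess\,sup}Z_i$. Limited liability and (IC) force $V_{it}\ge\uv_i$ at all histories (Lemma \ref{l:promise}). The principal minimizes cost subject to incentives and one of two constraints:
\begin{align}
V_{i0}&\ge v_i\text{ for all }i,&&\text{where }v_i>\uv_i;\tag{IR}\\
V_{it}&\ge v_i\text{ for all $i$ and all histories},&&\text{where }v_i\ge\uv_i.\tag{F}
\end{align}
One may read $v_i$ as the outside option plus the cost of the target action. Under (IR) the agents commit to stay, and under the floor (F) they may quit at any time. If $v_i=\uv_i$, then (F) is redundant and we have Li and Yang's limited liability model, repeated.

The \emph{loss} of a contract is its cost minus $\sum_if_i(v_i)$, the cost of constant wages with no monitoring. Let $\mathcal L^{IR}$ and $\mathcal L^F$ be the infimal losses. A family of feasible contracts, one for each $\delta$, is \emph{asymptotically optimal} if the ratio of its loss to the infimum tends to one as $\delta\to1$.

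\subsection{Monitoring Cost}
By the chain rule, $\E H_t$ is the entropy that period $t$ adds to the firm's personnel file. The principal can keep information for a later review by making it part of the current rating and paying for it. We do not cap the number of ratings. The contracts constructed for Theorems \ref{t:ir} and \ref{t:floor} use a bounded number, so both theorems also hold under any sufficiently large fixed cap.

In each partition, designate one most likely cell as \emph{routine} and call the others \emph{flags}. Let $p_t$ be the total probability of the flags in period $t$. This terminology places no restriction on the partition.

\section{Analysis}\label{s:analysis}
\subsection{Preview}
\begin{example}\label{ex}
Take Li and Yang's leading example: utility $\sqrt w$, two actions, effort cost $c$, and $Z_i$ uniform on $[-1/2,1/2]$. Suppose that the principal flags an event of small probability $p$ at one end of the support. To deter shirking, a flag must carry a reward or penalty of about $2c/p$ units of one period's utility. Spreading it over the future creates a risk premium of about $4rc^2/p$. The entropy costs about $\mu p\log(1/p)$. The sum is smallest at $p\approx2c\sqrt{2r/(\mu L)}$, where it is about $2c\sqrt{2\mu rL}$.

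With $n$ independent agents, she can flag the event that \emph{all} of them are near the end of the support. Because the flag is meant to be rare, she can demand this coincidence at almost no sacrifice in precision. One flag then motivates everybody, and the loss is about $2c\sqrt{2n\mu rL}$.

Theorem \ref{t:ir} shows that nothing does better under (IR). Under limited liability alone, Theorem \ref{t:floor} shows that the least total cost is
\[
4nc^2+(4c+o(1))\sqrt{2n\mu rL}.
\]
\end{example}

\subsection{Main Results}
Let $\gamma_i=f_i''(v_i)>0$. For $\lambda=(\lambda_i)_i\in\mathbb R_+^d$, put $q_\lambda(z)=\sum_i(\lambda_i\cdot z_i)^2/\gamma_i$. Define
\begin{equation}\label{e:kappa}
\kappa=\max\{\lambda\cdot c:\lambda\ge0,\ q_\lambda\le1\text{ on }\mathcal Z\},\qquad
\bar p=\kappa\sqrt{\frac r{\mu L}}.
\end{equation}
For one agent with two actions, $\kappa=c\sqrt\gamma/z_*$, where $z_*=\operatorname{ess\,sup}|Z_1|$.

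\begin{thm}\label{t:ir}
Under Assumption \ref{a:basic} and constraint (IR), the following hold as $\delta\to1$.
\begin{enumerate}[(i)]
\item $\mathcal L^{IR}=(\kappa+o(1))\sqrt{\mu rL}$.
\item In some asymptotically optimal family, each contract uses one fixed partition with at most $d$ flags, except at histories whose probability at date $T$ vanishes.
\item In every asymptotically optimal family, and for every maximizer $\lambda$ in \eqref{e:kappa},
\[
p_T/\bar p\to1\quad\text{and}\quad\E_T[q_\lambda(Z)\mid\text{flag}\,]\to1\quad\text{in probability.}
\]
\end{enumerate}
\end{thm}

Since $q_\lambda\le1$, part (iii) says that flagged data are nearly as extreme as the technology permits. The next theorem uses two more assumptions. The first is vacuous when $n=1$.

\begin{assm}\label{a:iid}
The agents are identical and independent. That is, $\omega=(\omega_1,\dots,\omega_n)$ has independent coordinates, the law of $\omega_i$ depends only on $i$'s action, and these laws, the preferences and the numbers $v_i$ are the same for all agents.
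\end{assm}
Under this assumption we drop the subscripts on $f_i,c_i,v_i,\uv_i$ and $\gamma_i$. Let $\kappa_1$ be the value of \eqref{e:kappa} for one agent. As $\mathcal Z$ is a product set,
\[
\kappa=\max\Bigl\{\kappa_1\sum_i\beta_i:\sum_i\beta_i^2\le1\Bigr\}=\sqrt n\,\kappa_1.
\]

\begin{assm}\label{a:top}
There is $C_0\ge0$ such that, for all large $M$, some function $g$ of $\omega_1$ satisfies $0\le g\le M$, $\E[gZ_1]\ge c$ and $\E g\le v+C_0/M$.
\end{assm}
This is automatic if $v>\uv$. If $v=\uv$ and there are two actions, it holds whenever $Z_1$ has a density bounded away from zero near the top of its support, as in Example \ref{ex}. To see this, take for $g$ a multiple of the indicator of an upper tail.

Define the increasing bijection $\tau:[0,\infty)\to[0,1)$, the scale $s$ and the rescaled surplus $x_{it}$ by
\begin{equation}\label{e:tau}
x=\sqrt2\Bigl(\artanh\sqrt{\tau(x)}-\sqrt{\tau(x)}\Bigr),\qquad
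s^2=\frac{\kappa\sqrt{\mu rL}}{n\gamma},\qquad x_{it}=\frac{V_{it}-v}s.
\end{equation}

\begin{thm}\label{t:floor}
Fix $n\ge1$. Under Assumptions \ref{a:basic}--\ref{a:top} and constraint (F), as $\delta\to1$:
\begin{enumerate}[(i)]
\item $\mathcal L^F=(2\kappa+o(1))\sqrt{\mu rL}$.
\item In every asymptotically optimal family, each $x_{iT}$ is bounded away from zero and infinity in probability, and
\[
\frac{\bar p}{p_T}-\tau(x_{iT})\to0,\qquad
\frac{V_{iT}-u_{iT}}s-\tau'(x_{iT})\to0\qquad\text{in probability.}
\]
\item In every such family, for all agents $i$ and $j$,
\[
\frac{V_{iT}-v}{V_{jT}-v}\to1,\qquad\frac{w_{iT}-w_{jT}}s\to0\qquad\text{in probability.}
\]
\end{enumerate}
\end{thm}

\begin{proof}
See Appendices \ref{s:p1} and \ref{s:p2} for the two theorems.
\end{proof}

\subsection{Proof Sketch}
\paragraph{Step one} Convexity bounds the loss below by a discounted sum of one-period terms. Each is the entropy cost plus the risk premium on the update $Y_{it}$. Flags of total probability $p\le\sqrt r$ have entropy at least $pL/2$. By duality they also force a risk premium of about $r\kappa^2/(2p)$ or more. Minimizing over $p$ gives Theorem \ref{t:ir}.

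\paragraph{Step two} With a floor, risk becomes more expensive as the promise falls. Write the cost per agent as $f(V)+\gamma s^2G(x)$. If the principal pays utility $V-sm$ and flags with probability $\bar p/\theta$, then $x$ has drift $m$ and variance $\theta$ on the time scale $rt$. This suggests the equation
\[
G=\min_{m,\theta}\Bigl\{\frac{m^2}2+mG'+\frac\theta2(1+G'')+\frac1{2\theta}\Bigr\}=-\frac{G'^2}2+\sqrt{1+G''}.
\]
The quantity $y=G+G'^2/2$ satisfies $dy/dG=y^2$, and far from the floor $G=y=1$. Hence $1/y=2-G$. At the floor the optimal variance $\theta=1/y$ must vanish, which gives $G(0)=2$. Integrating once more gives $G=2-\tau$.

\paragraph{Step three} This calculation is formal, and $G$ is singular at zero. For the lower bound we test an arbitrary contract against a shifted copy of $G$, charging each agent one $n$th of the entropy. For the upper bound we follow the suggested policy, but replace it very near the floor by a short probation. Finally, all agents share one flag probability, so near-optimality forces $\tau(x_{iT})$ to be nearly the same for all of them.

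\subsection{Implications}
\paragraph{The value of data} If monitoring were free, the loss under (IR) would be $O(r)$ by Lemma \ref{l:annuity}. Any positive price of information changes its order. Moreover, data technologies with the same support $\mathcal Z$ have the same leading loss, even if one is far more informative on average. With one agent and two actions, flags under (IR) are bad news if $-\operatorname{ess\,inf}Z_1>\operatorname{ess\,sup}Z_1$, and good news under the reverse inequality.

\paragraph{Scrutiny and deferred pay} The function $\tau$ is increasing and concave. An agent near his floor is therefore flagged more often, and more of his pay is deferred. As his surplus grows, the deferral disappears and the flag probability falls to $\bar p$.

\paragraph{Individual evaluation, tournaments and teams} Call a contract \emph{individual} if it consists of $n$ single-agent contracts, each using only that agent's data. Under Assumption \ref{a:iid} its entropies and losses add across agents. The two theorems and $\kappa=\sqrt n\kappa_1$ give the following.

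\begin{cor}
Under Assumptions \ref{a:basic}--\ref{a:top}, for every $\mu>0$ and under either (IR) or (F), the least loss of individual contracts is asymptotic to $\sqrt n$ times the least loss of all contracts.
\end{cor}

The form of group evaluation depends on commitment. In Example \ref{ex} under (IR), a flag near any corner of $[-1/2,1/2]^n$ is asymptotically optimal. This includes the tournament corners, at which some agents gain and others lose. Under (F), Theorem \ref{t:floor}(iii) excludes any scheme that separates winners from losers by an amount comparable to their surplus. Such agents would need different amounts of scrutiny, which a shared flag cannot supply.

\section{Extension: Many Agents}\label{s:many}
\subsection{Setup}
In a large firm it is too unlikely that everybody is extreme at once, so the $\sqrt n$ law must eventually fail. To find where, impose Assumptions \ref{a:basic} and \ref{a:iid}, two actions, and (IR). Hold the single-agent primitives fixed and let $n$ vary with $\delta$. Define
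\begin{align*}
I(z)&=\sup_{\beta\in\mathbb R}\{\beta z-\log\E e^{\beta Z_1}\},\\
\Psi(R)&=\sup\{\E\zeta^2:\zeta\text{ a finitely valued random variable},\ \E I(\zeta)\le R\}.
\end{align*}
Put $\Theta(R)=\Psi(R)/R$ for $R>0$, and $\Theta(0)=\sup_{z\ne0}z^2/I(z)$. The function $\Theta$ is positive, finite, continuous and nonincreasing, and $\Psi(R)\to z_*^2$ as $R\to\infty$.

\subsection{Analysis}
\begin{thm}\label{t:many}
As $\delta\to1$, uniformly in $n\ge1$,
\[
\frac{\mathcal L^{IR}}n=(1+o(1))\,c\sqrt{\frac{2\gamma\mu r}{\Theta(L/(2n))}}.
\]
If the principal may instead randomize ratings and pays only for their mutual information with the current datum, the loss per agent is still at least $(1-o(1))\,c\sqrt{2\gamma\mu r/\Theta(0)}$.
\end{thm}

\begin{proof}
See Appendix \ref{s:p3}.
\end{proof}

\subsection{Application: The Size of Evaluation Units}
Since $\Theta(R)$ is of order $\min\{1,1/R\}$, the next result follows at once.

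\begin{cor}
Individual evaluation multiplies the least loss by a factor of order $\sqrt{\min\{n,L\}}$. Dividing the firm into separately evaluated units of size $m$ is asymptotically costless if $m/L\to\infty$. It multiplies the loss by an unbounded factor if $m=o(\min\{n,L\})$.
\end{cor}

A rare flag takes about $L/2$ nats to record, whatever it says. The principal should fill it with that much evidence. One agent's datum offers only a bounded likelihood ratio, so she needs on the order of $L$ agents to use the space efficiently. With much larger units, deterministic ratings do as well, to first order, as the random technologies in Li and Yang's Appendix B.2.

\section{Conclusion}\label{s:concl}
Our results describe the leading term as $\delta\to1$, and the exact optimum at a fixed discount factor remains open. Three other questions stand out. With unbounded likelihood ratios, one agent's extreme datum may be better evidence than any equally rare coincidence, so the advantage of teams need not survive. With secret ratings, the principal could hide when she is looking, which our bounds do not address. Finally, we have not determined the constant for heterogeneous agents with floors, or for a principal who may vary the target actions over time.

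\appendix
\section{Omitted Proofs}\label{s:proofs}
We consider only contracts of finite cost. Constants $C$ and terms $o(1)$ are uniform over histories. They may depend on the primitives and on an auxiliary number $\eta>0$, which is held fixed as $r\to0$. For a convex function $F$, write
\[
B_F(y,V)=F(y)-F(V)-F'(V)(y-V)\ge0.
\]
At a given history, $\hat Z_i$ is the conditional expectation of $Z_i$ given the current rating. It may replace $Z_i$ in (IC).

\subsection{Useful Lemmas}
The first lemma is the purification theorem of Dvoretzky, Wald and Wolfowitz (1951), applied to the atomless measures $P$ and $P_{ia}$.

\begin{lem}\label{l:dww}
If finitely many measurable functions $\varphi_j\ge0$ satisfy $\sum_j\varphi_j\le1$, there are disjoint events $A_j$ with $P(A_j)=\E\varphi_j$ and $\E[1_{A_j}Z]=\E[\varphi_jZ]$.
\end{lem}

In particular, any $g$ with values in $[0,M]$ can be replaced by some $M1_A$ without changing $\E g$ or $\E[gZ]$. For $V>\uv_i$, choose such a $g$ with $\E[gZ_i]\ge c_i$ and $\E g\le V$, and pay utility $V-\E g+M1_A$ in every period. This \emph{static contract} is incentive compatible and delivers $V$. Its cost is bounded, uniformly in $r$ and in $V$ within a compact subset of $(\uv_i,\infty)$. Under Assumption \ref{a:iid} it can be based on $\omega_i$ alone.

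\begin{lem}\label{l:promise}
Fix an agent and omit his index. Under (IC), with $V_0\ge v>0$:
\begin{enumerate}[(a)]
\item $V_t\ge\uv$ at all histories, and $\delta^t\E f(V_t)\to0$;
\item $\E w_T-f(v)\ge r^{-1}\E B_f(Y_T,V_T)$;
\item for $M\ge1$ and $0<\rho\le v/2$,
\[
\Pr(|V_T-v|>\rho)\le e^{-M}+CM\rho^{-2}\bigl(\E w_T-f(v)\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Admitting integrable $g$ does not change $\uv$, because one can truncate $g$ and scale it up slightly. Let $V_*$ be the infimum of the promises over all histories. The function $(Y_t-\delta V_*)/r$ is nonnegative and satisfies the constraint defining $\uv$. Thus $V_t\ge\delta V_*+r\uv$, and so $V_*\ge\uv$. By Jensen's inequality, $\delta^t\E f(V_t)$ is at most the tail of the convergent series for the wage cost.

(b) Convexity gives $\E_t[rw_t+\delta f(V_{t+1})]\ge f(V_t)+\E_tB_f(Y_t,V_t)$. Multiply by $\delta^t$, take expectations and sum, using (a).

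(c) Let $B=B_f(\cdot,v)$. Jensen's inequality gives
\[
\delta^t\E B(V_t)\le\E B(u_T)\le\E w_T-f(v).
\]
Also $B(y)\ge\rho^2/C$ when $|y-v|>\rho$. Hence $\Pr(T=t,|V_t-v|>\rho)\le Cr\rho^{-2}(\E w_T-f(v))$. Sum over $t<M/r$ and use $\Pr(T\ge M/r)\le e^{-M}$.
\end{proof}

\begin{lem}\label{l:quad}
Let $F$ be convex, with $F''\ge b>0$ on $[V-\rho,V+\rho]$. If $|m|\le b\rho/2$, then for all $y$ in its domain,
\[
B_F(y,V)-m(y-V)\ge-\frac{m^2}{2b}+\frac b2\min\Bigl\{\Bigl|y-V-\frac mb\Bigr|,\frac\rho2\Bigr\}^2.
\]
\end{lem}

\begin{proof}
The function $B_F(\cdot,V)$ dominates the convex function that equals $b(y-V)^2/2$ on the interval and follows its tangents outside. For that function the claim is an equality when $|y-V-m/b|\le\rho/2$. Beyond this range its left side increases with the distance from the minimizer $V+m/b$.
\end{proof}

\begin{lem}\label{l:entropy}
Let $r\le1/4$. A partition with entropy $H$ and flag probability $p$ satisfies $H\ge p$ and $H\ge(L/2)\min\{p,\sqrt r\}$. For a bounded random vector $\xi$ with mean zero,
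\[
\sum_AP(A)\bigl|\E[\xi\mid A]\bigr|^2\le\frac1{1-p}\sum_{A\text{ a flag}}P(A)\bigl|\E[\xi\mid A]\bigr|^2\le\frac p{1-p}\E[\,|\xi|^2\mid\text{flag}\,].
\]
\end{lem}

\begin{proof}
Every cell has probability at most $1-p$, so $H\ge-\log(1-p)\ge p$. In particular $H\ge\log2$ if $p\ge1/2$. Merging the flags lowers entropy. Thus $H$ is at least the binary entropy of $\min\{p,1/2\}$, and hence of $\min\{p,\sqrt r\}$, which gives the second bound. Since $\E\xi=0$, Cauchy--Schwarz bounds the routine cell's term by $p/(1-p)$ times the sum over flags. The last step is Jensen's inequality.
\end{proof}

For $g\in\mathbb R^n$, write $\|g\|^2=\sum_i\gamma_ig_i^2$.

\begin{lem}\label{l:dual}
The maximum in \eqref{e:kappa} is attained and positive. For each $\eta>0$ there are at most $d$ events $O_j$ of positive probability, and nonzero vectors $g^j\in\mathbb R^n$, such that
\[
\sum_jg_i^j\,\E[Z_i\mid O_j]\ge c_i\ \text{ for all }i,\qquad\sum_j\|g^j\|\le(1+\eta)\kappa.
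\]
\end{lem}

\begin{proof}
Let $N(\lambda)=\max_{\mathcal Z}\sqrt{q_\lambda}$. If $g$ collects the functions in Assumption \ref{a:basic}, then $\lambda\cdot c\le N(\lambda)\E\|g\|$ for $\lambda\ge0$. As every coordinate of $c$ is positive, the feasible set in \eqref{e:kappa} is compact, $\kappa>0$, and $\lambda\cdot c\le\kappa N(\lambda)$ for all $\lambda\ge0$.

Now $N$ is the support function of the compact set $\mathcal A=\{(g_iz_i)_i:z\in\mathcal Z,\|g\|\le1\}$. By separation, $c\in\kappa\operatorname{conv}\mathcal A-\mathbb R^d_+$. So some finite nonnegative combination of points of $\mathcal A$, of total weight $\kappa$, dominates $c$. Minimizing the total weight on these points is a linear program with $d$ constraints, and a basic solution uses at most $d$ of them. Replace each corresponding $z^j\in\mathcal Z$ by $\E[Z\mid O_j]$, where $O_j$ is the event that $Z$ lies in a small ball around $z^j$. Scaling the weights by $1+\eta$ restores the inequalities.
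\end{proof}

\begin{lem}\label{l:annuity}
Take a finite partition with entropy $H$, and functions $D_i$ of its rating with $\E[D_iZ_i]\ge c_i$. Put $\sigma_i^2=r\E D_i^2$ and $J_i=r\max|D_i|$. For every $\eta>0$, if $r$ and all $\sigma_i,J_i$ are small enough, then
\[
\mathcal L^{IR}\le\mu H+(1+\eta)\sum_i\gamma_i\sigma_i^2/2.
\]
Under Assumption \ref{a:iid} the threshold does not depend on $n$.
\end{lem}

\begin{proof}
Choose $\rho>0$ with $v_i-2\rho>\uv_i$ and $f_i''\le(1+\eta/2)\gamma_i$ on $[v_i-2\rho,v_i+2\rho]$. Start at $V_{i0}=v_i$, use the given partition, and set
\[
u_{it}=V_{it},\qquad V_{i,t+1}=V_{it}+(r/\delta)(D_i-\E D_i).
\]
Once $|V_{it}-v_i|\ge\rho$, freeze the promise and give agent $i$ the static contract that delivers it, refining the partition accordingly. For small $J_i$, promises stay within $2\rho$ of $v_i$. They are bounded and satisfy $\E_tY_{it}=V_{it}$, so they are the true continuation utilities, and (IC) holds.

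Each promise is a stopped random walk with mean-zero steps. Its even moments are at most those of the unstopped walk:
\[
\E(V_{it}-v_i)^2\le rt\sigma_i^2/\delta^2,\qquad
\E(V_{it}-v_i)^4\le C\bigl((rt\sigma_i^2)^2+rt\sigma_i^2J_i^2\bigr).
\]
Since $\E[rT]=\delta$, we get $\E f_i(V_{iT})\le f_i(v_i)+(1+\eta/2)\gamma_i\sigma_i^2/(2\delta)$. Since $\E[(rT)^2]\le2$, agent $i$ is frozen at date $T$ with probability at most $C\sigma_i^2(\sigma_i^2+J_i^2)$. Entropy is subadditive, so each frozen agent adds at most a constant to the cost. The bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:ir}}\label{s:p1}
Let $\ve=\kappa\sqrt{\mu rL}=\mu\bar pL=r\kappa^2/\bar p$.

\paragraph{Step 1: Upper bound} Take $O_j,g^j$ from Lemma \ref{l:dual}, and set $\pi_j=\bar p\|g^j\|/\kappa$. For small $r$, Lemma \ref{l:dww} applies to $\varphi_j=\pi_j1_{O_j}/P(O_j)$. It gives disjoint flags $A_j$ with $P(A_j)=\pi_j$ and $\E[Z\mid A_j]=\E[Z\mid O_j]$. Let $D_i=g_i^j/\pi_j$ on $A_j$, and $D_i=0$ on the routine cell. Then $\E[D_iZ_i]\ge c_i$, $J_i\to0$, and
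\[
\mu H\le(1+\eta+o(1))\frac\ve2,\qquad
\sum_i\gamma_i\sigma_i^2=r\sum_j\frac{\|g^j\|^2}{\pi_j}\le(1+\eta)\ve.
\]
Apply Lemma \ref{l:annuity} and let $\eta\to0$ sufficiently slowly. This gives $\mathcal L^{IR}\le(1+o(1))\ve$, with contracts of the form stated in (ii).

\paragraph{Step 2: Lower bound and necessity} Take a family with loss $O(\ve)$. By Lemma \ref{l:promise}(b), its loss is at least $\E\Gamma_T$, where
\begin{equation}\label{e:Gamma}
\Gamma_t=\mu H_t+r^{-1}\sum_i\E_tB_{f_i}(Y_{it},V_{it})\ge0.
\end{equation}
Call a history good if $|V_{it}-v_i|\le\ve^{1/4}$ for all $i$. By Lemma \ref{l:promise}(c), the history at $T$ is good with probability tending to one. Fix a good history and a maximizer $\lambda$, and put
\[
S=\E_tq_\lambda(\hat Z),\qquad q=\E_t[q_\lambda(Z)\mid\text{flag}]\le1,\qquad\theta=\bar p/p_t.
\]
By (IC), $\sum_i\E_t[(Y_{it}-V_{it})\lambda_i\cdot\hat Z_i]\ge r\kappa$. In particular $S$, $q$ and $p_t$ are positive.

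Let $\alpha=\min\{r\kappa/S,\ve^{3/4}\}$. Apply Lemma \ref{l:quad} to $f_i$ with $\rho=\ve^{1/4}$, $b=(1-o(1))\gamma_i$ and $m=\alpha\lambda_i\cdot\hat Z_i$. Summing over $i$ gives
\[
\Gamma_t\ge\mu H_t+\alpha\kappa-(1+o(1))\frac{\alpha^2S}{2r}\ge\mu H_t+(1-o(1))\frac{\alpha\kappa}2.
\]
If $\alpha=\ve^{3/4}$, this exceeds $2\ve$ for small $r$. The same holds if $p_t>\sqrt r$, by Lemma \ref{l:entropy}. Otherwise that lemma gives $\mu H_t\ge\ve/(2\theta)$ and $S\le(1+o(1))p_tq$, so $\alpha\kappa\ge(1-o(1))\ve\theta/q$. In all cases, using $1/q\ge2-q$,
\[
\frac{\Gamma_t}\ve\ge1+\min\Bigl\{1,\frac{(\theta-1)^2}{2\theta}+\frac{\theta(1-q)}2\Bigr\}-o(1).
\]
This proves (i), and hence (ii). In an asymptotically optimal family, the minimum must tend to zero in probability at date $T$. Thus $\theta\to1$ and $q\to1$, which is (iii). \qed

\subsection{Proof of Theorem \ref{t:floor}}\label{s:p2}
Let $k=\kappa_1/\sqrt\gamma$. The unit of loss per agent is
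\[
\ve=\gamma s^2=\mu\bar pL/n=r\gamma k^2/\bar p.
\]
Note that $s=r^{1/4+o(1)}$ and $\sqrt r=o(\ve)$. Differentiating \eqref{e:tau} gives $\tau'=\sqrt2(1-\tau)/\sqrt\tau$ and $\tau''=1-\tau^{-2}$. Hence $\tau$ is concave, $x\tau'\le\tau<1$, and $G=2-\tau$ satisfies
\begin{equation}\label{e:G}
G+\tau'^2/2=1/\tau,\qquad1+G''=1/\tau^2.
\end{equation}
As $x\to0$, we have $\tau\sim(3x/\sqrt2)^{2/3}$ and $x\tau'/\tau\to2/3$. As $x\to\infty$, $\tau'$ decays exponentially.

\paragraph{Step 1: Lower bound} Take a family with loss $O(\ve)$. Fix an agent $i$ and omit his index from promises and pay. His \emph{share} of the loss is $\E[w_T+\mu H_T/n]-f(v)$. The shares are nonnegative and sum to the loss. Fix $\eta>0$ and define, for $V>v-\eta s$, the convex function
\[
F(V)=f(V)+\ve\,G\Bigl(\frac{V-v}s+\eta\Bigr).
\]
For small $r$ we have $F'(v)>0$, so $F(V_0)\ge f(v)+\ve(2-\tau(\eta))$. Let
\[
\Lambda_t=\mu H_t/n+r^{-1}\E_t[rf(u_t)+\delta F(V_{t+1})-F(V_t)].
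\]
Telescoping, which is justified by Lemma \ref{l:promise}(a), gives
\begin{equation}\label{e:share}
\text{share}\ge\ve(2-\tau(\eta))+\E\Lambda_T.
\end{equation}

Fix a history, and write $V,u,V',H,p$ for $V_t,u_t,V_{t+1},H_t,p_t$. Let $x=(V-v)/s\ge0$. In the rest of this step, $\tau$, $\tau'$ and $G$ are evaluated at $x+\eta$. We have $F'(V)=f'(V)-\gamma s\tau'$ and $r\E_t(u-V)+\delta\E_t(V'-V)=0$. Therefore
\begin{equation}\label{e:Lambda}
\Lambda_t=-\ve G+\frac{\mu H}n+\E_t\bigl[B_f(u,V)+\gamma s\tau'(u-V)\bigr]+\frac\delta r\E_tB_F(V',V).
\end{equation}

Suppose first that $V-v>\sqrt s$. Since $u\ge0$, $x\tau'\le1$ and $\tau'$ is exponentially small,
\[
\Lambda_t\ge-2\ve-\gamma s\tau'(v+sx)\ge-4\ve.
\]
By Lemma \ref{l:promise}(c), these histories have vanishing probability at date $T$.

Suppose now that $V-v\le\sqrt s$. By the definition of $\kappa_1$, there is $\lambda\ge0$ with $|\lambda\cdot Z_i|\le1$ almost surely and $\lambda\cdot c=k$. Put $\zeta=\lambda\cdot\hat Z_i$ and $S=\E_t\zeta^2$. Then (IC) implies $S>0$ and
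\begin{equation}\label{e:ic2}
\E_t[\zeta(u-V)]+(\delta/r)\E_t[\zeta(V'-V)]\ge k.
\end{equation}
By \eqref{e:G}, within distance $s^{5/4}$ of $V$ we have $F''\ge b$, where $b=(1-o(1))\gamma/\tau^2$. This is uniform in $x$ because $1/\tau$ is bounded and uniformly continuous on $[\eta/2,\infty)$. Let $\alpha=\min\{rkb/S,s^{3/2}\}$ and $m=-\gamma s\tau'+\alpha\zeta$. Combining \eqref{e:Lambda} with $\alpha$ times \eqref{e:ic2},
\begin{align*}
\Lambda_t\ge{}&-\ve G+\frac{\mu H}n+\alpha k+\E_t[B_f(u,V)-m(u-V)]\\
&+\frac\delta r\E_t[B_F(V',V)-\alpha\zeta(V'-V)].
\end{align*}
By Lemma \ref{l:quad} with $\rho=s^{5/4}$, the last term is at least $-\alpha^2S/(2br)\ge-\alpha k/2$. Next apply that lemma to $f$, with $\rho=\sqrt s$ and curvature $(1-o(1))\gamma$, noting that $m=-\gamma s\tau'+o(s)$. Using \eqref{e:G}, we obtain
\[
\frac{\Lambda_t}\ve\ge-\frac1\tau+\frac{\mu H}{n\ve}+\frac{\alpha k}{2\ve}+\frac12\E_t\min\Bigl\{1,\Bigl(\frac{u-V}s+\tau'\Bigr)^2\Bigr\}-o(1).
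\]
If $p>\sqrt r$ or $\alpha=s^{3/2}$, the second or third term diverges uniformly. Otherwise put $\theta=\bar p/p$. By Lemma \ref{l:entropy}, these terms are at least $1/(2\theta)$ and $(1-o(1))\theta/(2\tau^2)$ respectively. Finally,
\[
\frac1{2\theta}+\frac\theta{2\tau^2}-\frac1\tau=\frac{(\theta-\tau)^2}{2\theta\tau^2}\ge\frac{(\theta-\tau)^2}{2\theta}.
\]
As $1/\tau$ is bounded, in every case $\Lambda_t/\ve\ge\Delta_t^\eta-o(1)$, where
\[
\Delta_t^\eta=\min\Bigl\{1,\frac{(\theta-\tau)^2}{2\theta}\Bigr\}+\frac12\E_t\min\Bigl\{1,\Bigl(\frac{u-V}s+\tau'\Bigr)^2\Bigr\}\in[0,3/2].
\]
Substituting in \eqref{e:share} gives
\begin{equation}\label{e:slack}
\text{share}/\ve\ge2-\tau(\eta)+\E\Delta_T^\eta-o(1).
\end{equation}
Since $\eta$ is arbitrary, every share is at least $(2-o(1))\ve$.

\paragraph{Step 2: A team contract} Fix $\eta\in(0,1/100)$. Choose $\rho\in(0,v/2)$ with $f''\le(1+\eta)\gamma$ on $[v-2\rho,v+2\rho]$. Let $v_r=v+C_0\sqrt r$. The contract runs in rounds, and at the start of each round all agents have the same promise $V$. In Steps 2 and 3, write $x=(V-v_r)/s$ and $x_0=\sqrt r/s$, and evaluate $\tau$ at $x$. The contract starts at $x=x_0$. There are three kinds of round.

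\emph{Regular round: $\sqrt r\le V-v_r<\rho$.} This round lasts one period. Lemma \ref{l:dual} for a single agent gives events $O_j$ and numbers $g^j$ with $k'=\sum_j|g^j|\le(1+\eta)k$. Apply Lemma \ref{l:dww}, as in Appendix \ref{s:p1}, to the product events $O_j^n$. We obtain flags $A_j$ of probability $(\bar p/\tau)|g^j|/k'$, with $\E[Z_i\mid A_j]=\E[Z_1\mid O_j]$ for every $i$. Let $D=\sgn(g^j)k'\tau/\bar p$ on $A_j$, and $D=0$ otherwise. Give every agent
\[
u=V-s\tau',\qquad V'=V+s\xi,\qquad\text{where }\xi=\frac r\delta\Bigl(\tau'+\frac{D-\E D}s\Bigr).
\]
Then $Y=V+r(D-\E D)$ and $\E[DZ_i]\ge c$. So the promise is kept and (IC) holds.

For $x\ge x_0=r^{1/4+o(1)}$, we have $\tau\ge r^{1/6+o(1)}$, $\tau'^2\le2/\tau$ and $x\tau'\le\tau\le Cx^{2/3}$. Hence $\bar p/\tau$, $s\tau'$ and $r\tau'^2/\tau$ tend to zero uniformly. In particular the flags exist and $u>0$. Using $rk^2/\bar p=s^2$ and $\E D^2=k'^2\tau/\bar p$, we get for small $r$
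\begin{equation}\label{e:moments}
\delta\E\xi=r\tau',\qquad\delta\E\xi^2\le(1+3\eta)r\tau,\qquad\frac{\mu H}n\le(1+\eta)\frac\ve{2\tau}.
\end{equation}
Moreover, the jumps are small relative to the state:
\begin{equation}\label{e:jump}
\frac{|\xi|}x\le C\,\frac{r\tau'+r/s+s\tau}x\le C\bigl(rx_0^{-4/3}+\sqrt r+sx_0^{-1/3}\bigr)\to0.
\end{equation}
Thus every round starts with $V-v_r\in[\sqrt r/2,3\rho/2]$.

\emph{Probation: $V-v_r<\sqrt r$.} Take $g$ from Assumption \ref{a:top} with $M=r^{-1/2}$, so that $\uv\le\E g\le v_r\le V$. Fix also a bounded function $g^0$ of $\omega_1$, independent of $r$, with $\E[g^0Z_1]\ge c$, and let $\tilde g=\sup g^0-g^0$. Lemma \ref{l:dww} gives sets $A^+,A^-$ of individual data with
\begin{align*}
P(A^+)&=\sqrt r\,\E g,&\E[1_{A^+}Z_1]&\ge\sqrt r\,c,\\
P(A^-)&=\sqrt r\,\E\tilde g,&\E[1_{A^-}Z_1]&\le-\sqrt r\,c.
\end{align*}
Each agent is either \emph{low}, with promise $V$, or \emph{high}, with promise $V^+=V+\sqrt r/\delta$. All start low. A low agent receives utility $V-\E g\ge0$ and becomes high if $\omega_i\in A^+$. A high agent receives $V^++\E\tilde g$ and becomes low if $\omega_i\in A^-$. The respective updates are
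\[
Y=V-r\E g+\sqrt r\,1_{A^+},\qquad Y=V^++r\E\tilde g-\sqrt r\,1_{A^-}.
\]
So promises are kept and (IC) holds. The round ends when all agents are high.

The agents move independently. Promotions have probability at least $\uv\sqrt r$, and demotions at most $C\sqrt r$. From any configuration, the round therefore ends within $\lceil r^{-1/2}\rceil$ periods with probability bounded away from zero, and its expected length is $O(r^{-1/2})$. Wages are bounded and $H\le n\log2$. As each period has weight $r$, the round costs at most $C\sqrt r$.

\emph{Final round: $V-v_r\ge\rho$.} Each agent receives the static contract delivering $V$ forever, at cost at most $C$.

Promises and wages are bounded throughout. The contract is therefore incentive compatible and satisfies (F).

\paragraph{Step 3: Its cost} All costs in this step are per agent. Let $\psi(x)=(x_0/x)^{1/4}$ and $\chi=(1+5\eta)/(1-4\eta)$. For a large constant $K$, independent of $r$, define
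\[
W(V)=f(V)+\chi\ve G(x)+K\sqrt r\,\psi(x)+Ks^4x^4\ge0.
\]
We claim that the expected cost of a round, plus the expected discounted value of $W$ at the next round, is at most $W(V)$. An error $o(r\ve)$ is allowed in regular rounds.

In the final round, $W\ge K\rho^4\ge C$ for large $K$. Probation moves the state from $[x_0/2,x_0)$ to at least $3x_0/2$, so $\psi$ falls by at least $1-(2/3)^{1/4}$. Meanwhile $f$ rises by $O(\sqrt r)$, $G$ falls, and $Ks^4x^4$ rises by $O(Kr^2)$. Discounting only helps, since $W\ge0$. So the claim holds here too if $K$ is large.

Consider a regular round, and let $\ell=(\tau'^2+\tau+1/\tau)/2$. The first-order terms in $f$ cancel by promise keeping, so \eqref{e:moments} gives
\begin{equation}\label{e:run}
rf(u)+r\mu H/n+\delta\E f(V')-f(V)\le(1+5\eta)r\ve\ell.
\end{equation}
By \eqref{e:jump} and concavity, $\tau$ changes by a factor $1+o(1)$ between $x$ and $x+\xi$. Taylor's theorem, \eqref{e:moments} and \eqref{e:G} give
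\[
\delta\E G(x+\xi)-G(x)\le r\Bigl(-G-\tau'^2+\frac{1+4\eta}{2\tau}-\frac\tau2\Bigr)=r\Bigl(-\ell+\frac{4\eta}{2\tau}\Bigr)\le-(1-4\eta)r\ell.
\]
Multiplied by $\chi\ve$, this cancels \eqref{e:run}. In the same way,
\begin{align*}
\delta\E\psi(x+\xi)-\psi(x)&\le\frac{r\psi\tau}{4x^2}\Bigl(\frac58(1+4\eta)-\frac{x\tau'}\tau\Bigr)\le Cr,\\
\delta\E(x+\xi)^4-x^4&\le r(-x^4+4x^3\tau'+7x^2\tau)\le r(11x^2-x^4)\le Cr.
\end{align*}
In the first line, the bracket is negative on a fixed neighborhood of zero because $\frac58(1+4\eta)<\frac23$. Outside that neighborhood $\psi\tau/x^2$ is bounded. The last two terms of $W$ thus contribute at most $CKr(\sqrt r+s^4)=o(r\ve)$, which proves the claim.

Sum the claim over rounds with discounting. At most one round starts in each period, so the cost per agent is at most
\[
W(v_r+\sqrt r)+o(\ve)\le f(v)+2\chi\ve+O(\sqrt r)+o(\ve).
\]
Now $\sqrt r=o(\ve)$, and $\chi\to1$ as $\eta\to0$. Together with Step 1 this proves (i).

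\paragraph{Step 4: Necessity} In an asymptotically optimal family, (i) and Step 1 force every share to be $(2+o(1))\ve$. By \eqref{e:slack},
\begin{equation}\label{e:nec}
\limsup_{r\to0}\E\Delta_T^\eta\le\tau(\eta)\quad\text{for every }\eta>0.
\end{equation}
Put $\theta_T=\bar p/p_T$. If $|\theta-\tau|\ge y>0$ and $\tau\le1$, then $(\theta-\tau)^2/(2\theta)\ge y^2/(2+2y)$. Also $0\le\tau(x+\eta)-\tau(x)\le\tau(\eta)$ by concavity. Applying Markov's inequality to \eqref{e:nec} and letting $\eta\to0$ gives $\theta_T-\tau(x_{iT})\to0$ in probability.

By Lemma \ref{l:entropy},
\[
\E\min\{1/\theta_T,\sqrt r/\bar p\}\le2\mu\E H_T/(n\ve)=O(1),
\]
while $\sqrt r/\bar p\to\infty$. So $\theta_T$, and hence $x_{iT}$, is bounded away from zero in probability. Lemma \ref{l:promise}(c), with $\rho$ a large multiple of $s$, shows that $x_{iT}$ is also bounded in probability. On compact subsets of $(0,\infty)$, $\tau'(x+\eta)\to\tau'(x)$ uniformly. The second term of $\Delta^\eta_T$ in \eqref{e:nec} now yields the rest of (ii).

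Finally, $\theta_T$ is common to all agents and $\tau$ is continuous and strictly increasing. Thus $x_{iT}-x_{jT}\to0$ in probability. Part (iii) follows from (ii), because $f$ is Lipschitz near $v$. \qed

\subsection{Proof of Theorem \ref{t:many}}\label{s:p3}
The function $I$ is convex, with $I(0)=0$. It is finite in the interior of the convex hull of the support of $Z_1$ and infinite outside that hull. Hoeffding's lemma gives $I(z)\ge z^2/(2z_*^2)$, so $0<\Theta(0)<\infty$. Mixing distributions shows that $\Psi$ is concave. It is also nondecreasing, with $\Psi(R)\le\Theta(0)R$ and limit $\Psi(\infty)=z_*^2$. Taking $\zeta=z$ with probability $R/I(z)$, and zero otherwise, shows that $\Theta(R)\to\Theta(0)$ as $R\to0$. This gives the properties stated in Section \ref{s:many}.

Put $R=L/(2n)$ and $\ve=c\sqrt{2\gamma\mu r/\Theta(R)}$. Since $R\le L/2$, we have $\ve=O(\sqrt{rL})$ uniformly in $n$.

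\paragraph{Step 1: Entropy} Take a partition with $H\le n\sqrt rL$, and let $S_i=\E\hat Z_i^2$. We show that, uniformly in $n$,
\begin{equation}\label{e:sum}
\sum_iS_i\le(1+o(1))\Theta(R)H.
\end{equation}
Relative entropy satisfies $\E_Q\varphi-\log\E e^\varphi\le\mathrm{KL}(Q\|P)$ for bounded $\varphi$. Taking $\varphi=\sum_i\beta_iZ_i$ and using independence gives
\begin{equation}\label{e:kl}
\sum_iI(\E_QZ_i)\le\mathrm{KL}(Q\|P).
\end{equation}
For $Q=P(\cdot\mid A)$, the right side is $h_A=\log(1/P(A))$. By the definition of $\Psi$,
\[
\bigl|\E[Z\mid A]\bigr|^2\le n\Psi(h_A/n)=h_A\Theta(h_A/n).
\]
If $n\ge L^2$, then $\Theta(h_A/n)\le\Theta(0)=(1+o(1))\Theta(R)$, and averaging over cells proves \eqref{e:sum}. If $n<L^2$, the flag probability satisfies $p\le H\le\sqrt rL^3$. Every flag then has $h_A/n\ge(1-o(1))R$. Since $\Theta$ is nonincreasing and $\Psi$ is nondecreasing, $\Theta(h_A/n)\le(1+o(1))\Theta(R)$. Sum over flags and use Lemma \ref{l:entropy} for the routine cell.

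\paragraph{Step 2: Lower bound} Take a family with loss $O(n\ve)$, and recall that the loss is at least $\E\Gamma_T$, with $\Gamma_t$ as in \eqref{e:Gamma}. Call agent $i$ good at a history if $|V_{it}-v|\le\ve^{1/4}$. Averaging Lemma \ref{l:promise}(c) over agents shows that the expected fraction of good agents at date $T$ tends to one.

For a good agent, apply Lemma \ref{l:quad} with $\rho=\ve^{1/4}$, $b=(1-o(1))\gamma$ and $m=\alpha\hat Z_i$, where $\alpha=\min\{rcb/S_i,\ve^{3/4}\}$. With (IC), this gives
\[
r^{-1}\E_tB_f(Y_{it},V_{it})\ge\min\Bigl\{\frac{rc^2b}{2S_i},\frac{c\ve^{3/4}}2\Bigr\}.
\]
If $H_t>n\sqrt rL$, then $\Gamma_t\ge n\ve$ for small $r$. Otherwise \eqref{e:sum} lets us charge agent $i$ the amount $(1-o(1))\mu S_i/\Theta(R)$ out of $\mu H_t$. By the inequality of arithmetic and geometric means, each good agent then contributes at least $(1-o(1))\ve$ to $\Gamma_t$. The loss is thus at least $(1-o(1))n\ve$.

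For random ratings, apply \eqref{e:kl} to the conditional law of the datum given the rating, and average. This bounds $\sum_iS_i$ by $\Theta(0)$ times the mutual information. The argument just given, with this bound in place of \eqref{e:sum}, proves the last sentence of the theorem.

\paragraph{Step 3: Upper bound} It suffices to treat sequences $(r,n)$ with $r\to0$. After passing to a subsequence, one of three cases holds.

\emph{Case 1: $n$ is constant.} Then $\Theta(R)\sim2nz_*^2/L$, and the claim follows from Theorem \ref{t:ir}.

\emph{Case 2: $n\to\infty$ and $R\to R_*\in(0,\infty]$.} Note that $n=O(L)$. Shrinking a nearly optimal variable toward zero, choose a finitely valued $\zeta$ and a number $R_1$ with
\[
\E I(\zeta)<R_1<R_*,\qquad\E\zeta^2\ge(1-\eta)\Psi(R_*),
\]
where the values of $\zeta$ lie in the interior of the convex hull of the support of $Z_1$. Choose $\zeta_1,\dots,\zeta_n$ among these values, with empirical distribution tending to the law of $\zeta$. Let $Q$ be the product of the exponential tilts under which $Z_i$ has mean $\zeta_i$.

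Under $Q$, $\log(dQ/dP)$ has mean $\sum_iI(\zeta_i)$ and variance $O(n)$. It is therefore at most $nR_1$ with probability tending to one. Let $Q_1$ be $Q$ conditioned on this event. Its density with respect to $P$ is at most $2r^{-R_1/(2R)}$. Since $Z_i$ is bounded,
\[
\nu:=\frac1n\sum_i(\E_{Q_1}Z_i)^2\to\E\zeta^2.
\]
Let $Q_1,\dots,Q_n$ be the images of $Q_1$ under cyclic permutations of the agents. Put
\[
p=c\sqrt{\frac{\gamma r}{2\mu R\nu}}=r^{1/2+o(1)}.
\]
Because $R_1<R_*$, the functions $\varphi_j=(p/n)\,dQ_j/dP$ sum to at most one for small $r$. Lemma \ref{l:dww} gives flags $A_j$ of probability $p/n$ with $\E[Z\mid A_j]=\E_{Q_j}Z$. Set $D_i=c\,\E_{Q_j}Z_i/(p\nu)$ on $A_j$, and zero otherwise. Then
\[
\E[D_iZ_i]=c,\qquad\sigma_i^2=\frac{rc^2}{p\nu},\qquad J_i=O(r/p),\qquad H\le p\log\frac np+p\sim\frac{pL}2.
\]
By Lemma \ref{l:annuity}, the loss per agent is at most
\[
(1+o(1))\Bigl(\mu pR+\frac{\gamma rc^2}{2p\nu}\Bigr)=(1+o(1))\,c\sqrt{\frac{2\gamma\mu rR}\nu}\le\frac{1+o(1)}{\sqrt{1-\eta}}\,\ve.
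\]
Let $\eta\to0$.

\emph{Case 3: $R\to0$.} Fix $R_0>0$. Divide the agents into groups whose sizes $m$ satisfy $L/(2m)\in[R_0/3,R_0]$, and contract with each group separately. Case 2 holds along every sequence of such sizes, and hence uniformly over them. So the loss per agent is at most $(1+o(1))c\sqrt{2\gamma\mu r/\Theta(R_0)}$. Let $R_0\to0$. \qed

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Che, Y.-K. and S.-W. Yoo (2001): ``Optimal Incentives for Teams,'' \emph{American Economic Review}, 91.
\item Chen, M., P. Sun and Y. Xiao (2020): ``Optimal Monitoring Schedule in Dynamic Contracts,'' \emph{Operations Research}, 68.
\item Dai, L., Y. Wang and M. Yang (2022): ``Dynamic Contracting with Flexible Monitoring,'' working paper.
\item Dvoretzky, A., A. Wald and J. Wolfowitz (1951): ``Relations among Certain Ranges of Vector Measures,'' \emph{Pacific Journal of Mathematics}, 1.
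\item Fudenberg, D., B. Holmstr\"om and P. Milgrom (1990): ``Short-Term Contracts and Long-Term Agency Relationships,'' \emph{Journal of Economic Theory}, 51.
\item Georgiadis, G. and B. Szentes (2020): ``Optimal Monitoring Design,'' \emph{Econometrica}, 88.
\item Harris, M. and B. Holmstr\"om (1982): ``A Theory of Wage Dynamics,'' \emph{Review of Economic Studies}, 49.
\item Holmstr\"om, B. (1982): ``Moral Hazard in Teams,'' \emph{Bell Journal of Economics}, 13.
\item Kambhampati, A. (2024): ``Robust Performance Evaluation of Independent Agents,'' \emph{Theoretical Economics}, 19.
\item Li, A. and M. Yang (2020): ``Optimal Incentive Contract with Endogenous Monitoring Technology,'' \emph{Theoretical Economics}, 15; arXiv:1810.11471.
\item Marco, D. and D. Neuhoff (2006): ``Low-Resolution Scalar Quantization for Gaussian Sources and Squared Error,'' \emph{IEEE Transactions on Information Theory}, 52.
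\item Marschak, J. and R. Radner (1972): \emph{Economic Theory of Teams}, Yale University Press.
\item Piskorski, T. and M. Westerfield (2016): ``Optimal Dynamic Contracts with Moral Hazard and Costly Monitoring,'' \emph{Journal of Economic Theory}, 166.
\item Radner, R. (1985): ``Repeated Principal-Agent Games with Discounting,'' \emph{Econometrica}, 53.
\item Sannikov, Y. (2008): ``A Continuous-Time Version of the Principal-Agent Problem,'' \emph{Review of Economic Studies}, 75.
\item Shannon, C. (1959): ``Coding Theorems for a Discrete Source with a Fidelity Criterion,'' \emph{IRE National Convention Record}, part 4.
\item Spear, S. and S. Srivastava (1987): ``On Repeated Moral Hazard with Discounting,'' \emph{Review of Economic Studies}, 54.
\item Sugaya, T. and A. Wolitzky (2025): ``Nonrecursive Dynamic Incentives: A Rate of Convergence Approach,'' \emph{Theoretical Economics}, 20.
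\item Sugaya, T. and A. Wolitzky (2026): ``Repeated Games with Many Players,'' \emph{Theoretical Economics}, forthcoming.
\item Wong, Y. F. (2023): ``Dynamic Monitoring Design,'' working paper.
\end{list}}
\end{document}
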